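# A short proof of the Feng–Simon dimension bounds for $C^1$ iterated function systems and repellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Simon proved that, for a $C^1$ iterated function system, the upper box dimension of the projection of any subshift is at most its singularity dimension. We give an elementary one-page proof. Sorting points by the dyadic size of one singular value shows that each normalised covering number is at most an average of preceding ones, so these numbers are bounded. A weighted form of this inequality, with Birkhoff's theorem, gives their bound for ergodic measures. Their two theorems on repellers follow in the same way, without Markov partitions or local maximality.

## 1. Introduction

### 1.1 The theorems

Let $\alpha_1(A)\ge\dots\ge\alpha_d(A)$ be the singular values of an invertible linear map $A$ between $d$-dimensional Euclidean spaces. For $0\le s<d$ and $k=\lfloor s\rfloor$, put
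$$\phi^s(A)=\alpha_1(A)\cdots\alpha_k(A)\,\alpha_{k+1}(A)^{s-k}.$$
For $s\ge d$, put $\phi^s(A)=|\det A|^{s/d}$.

A *$C^1$ iterated function system* (IFS) consists of self-maps $f_1,\dots,f_\ell$ of a compact subset of $\mathbb R^d$ that extend to contracting $C^1$ diffeomorphisms $f_i:U\to f_i(U)\subset U$ on an open neighbourhood $U$ of that set. Let $K$ be its attractor, $\sigma$ the shift on $\Sigma=\{1,\dots,\ell\}^{\mathbb N}$, and $\Pi:\Sigma\to K$ the coding map. Writing $f_{x|n}=f_{x_1}\circ\dots\circ f_{x_n}$, we have $\Pi x=f_{x|n}(\Pi\sigma^nx)$. Put
$$A_n(x)=D_{\Pi\sigma^nx}f_{x|n},$$
and let $\mathcal C_n$ be the partition of $\Sigma$ into cylinders of length $n$.

Let $X\subset\Sigma$ be nonempty and compact with $\sigma X\subset X$. Its *singularity dimension* $\dim_SX$ is the zero of the sub-additive pressure (see [CFH])
$$P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s),\qquad Z_n(s)=\sum_{I\in\mathcal C_n,\ I\cap X\neq\emptyset}\ \sup_{I\cap X}\phi^s(A_n).$$
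The *Lyapunov dimension* $\dim_Lm$ of an ergodic $\sigma$-invariant probability measure $m$ is the zero of
$$P_m(s)=h_m(\sigma)+\lim_{n\to\infty}\frac1n\int\log\phi^s(A_n)\,dm .$$
Both functions are strictly decreasing, because the maps contract uniformly.

The upper packing dimension $\overline{\dim}_P\eta$ of a measure $\eta$ is the $\eta$-essential supremum of
$$\overline d(\eta,z)=\limsup_{r\to0}\frac{\log\eta(B(z,r))}{\log r}.$$
All balls are closed.

**Theorem 1** ([FS, Theorem 1.1]). *For every such $X$, we have $\overline{\dim}_B\Pi(X)\le\dim_SX$. In particular, $\overline{\dim}_BK\le\dim_S\Sigma$.*

**Theorem 2** ([FS, Theorem 1.2]). *For every such $m$, we have $\overline{\dim}_P(m\circ\Pi^{-1})\le\dim_Lm$.*

Theorem 3 in Section 4 contains the analogues for repellers, [FS, Theorems 1.3 and 1.4].

### 1.2 Previous work

Falconer proved the box dimension bound for self-affine sets [F1], and for $C^2$ repellers under a bunching condition [F2]. In the $C^1$ setting, the weaker bounds on Hausdorff dimension are due to Zhang [Z] for repellers and to Jordan and Pollicott [JP] for measures. The full theorems are due to Feng and Simon [FS]. Their proof of Theorem 1 has five steps.

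1. Cover the image of a small ball, using an ellipsoid.
2. Iterate this cover along arbitrarily long orbits.
3. Form stopping families of words, and identify the growth rate of the resulting sums as the zero of an additive pressure.
4. Approximate the sub-additive pressure by additive pressures of block systems. This uses the sub-additive variational principle, weak\* limits of measures, and upper semicontinuity of entropy.
5. Compare the zeros of these pressures.

For Theorem 2 they also use the Shannon–McMillan–Breiman theorem and a version of Kingman's theorem for conditional expectations. For repellers they use Markov partitions.

The later extensions by Qu [Q] and Wu [W] build on the same method. Wu proves step 4 directly for the full shift, but keeps the other steps and relies on [FS] for step 4 on general subshifts. This is the simplest earlier proof that I know.

### 1.3 What is new

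The contribution is the proof. We keep step 1, which we prove below, and replace steps 2–5 by the single inequality (4). The new point is to fix one iterate $n$ and sort points by the dyadic size of $\alpha_{k+1}(A_n)$. There are only $O(n)$ classes, whereas $Z_n(s)$ decays exponentially when $s>\dim_SX$. This gives a closed recursion for the covering numbers of $\Pi(X)$ itself.

The proof of Theorem 1 uses only calculus and the definition of $P(s)$, and general subshifts need no extra work. For measures, the only ergodic theorem needed is Birkhoff's. No result of [FS] is used.

The ellipsoid argument goes back to Douady and Oesterlé [DO], and is also used in [F1, Z, FS]. For invariant sets of a single map, the Douady–Oesterlé bound was extended from Hausdorff to box dimension by Hunt [H]; see also [CI, G].

## 2. Proof of Theorem 1

Let $N(E,r)$ be the least number of sets of diameter at most $r$ that cover $E$, with $N(\emptyset,r)=0$. Fix $s\in[0,d)$ and $k=\lfloor s\rfloor$. For $Y\subset\Sigma$ and integers $q\ge0$, put
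$$b_q(Y)=2^{-qs}\,N(\Pi Y,2^{-q}).$$
This quantity is finite, and it is monotone and finitely subadditive in $Y$. If it is bounded in $q$, then $\overline{\dim}_B\Pi Y\le s$.

Choose an integer $L\ge1$ such that all singular values of all $Df_i$ on $K$ lie in $[2^{-L},1)$. By the chain rule,
$$2^{-Ln}\le\alpha_d(A_n(x))\le\alpha_1(A_n(x))<1.\tag{1}$$
Hence there is a unique integer $j=j_n(x)\in\{1,\dots,Ln\}$ with
$$1\le2^{j}\alpha_{k+1}(A_n(x))<2 .$$

For each $n$ there is $r_n>0$ with the following property. If $x,y$ lie in one $n$-cylinder and $|\Pi\sigma^ny-\Pi\sigma^nx|\le r\le r_n$, then
$$\Pi y\in\Pi x+A_n(x)B(0,2r).\tag{2}$$
Indeed, the finitely many maps $f_{x|n}$ have uniformly continuous derivatives near $K$. So, if $r_n$ is small enough,
$$\Pi y-\Pi x=A_n(x)(\Pi\sigma^ny-\Pi\sigma^nx)+R\quad\text{with }|R|\le2^{-Ln}r.$$
By (1), $|A_n(x)^{-1}R|\le r$, which gives (2).

**Lemma.** *Let $C=(17\sqrt d)^d$. For each $n$ there is an integer $q_n\ge Ln$ such that, if a nonempty set $F$ lies in one $n$-cylinder and $j_n\equiv j$ on $F$, then*
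$$b_q(F)\le C\,\sup_F\phi^s(A_n)\cdot b_{q-j}(\sigma^nF)\qquad\text{for all }q\ge q_n.\tag{3}$$

*Proof.* Choose $q_n\ge Ln$ with $2^{Ln-q_n}\le r_n$. For $q\ge q_n$, put $r=2^{j-q}\le r_n$. Split $F$ into $N(\Pi\sigma^nF,r)$ pieces whose images under $\Pi\sigma^n$ have diameter at most $r$.

Pick a point $x$ in one piece, and write $\alpha_i=\alpha_i(A_n(x))$. By (2), the $\Pi$-image of this piece lies in an ellipsoid with semi-axes $2r\alpha_i$, hence in a box with sides $4r\alpha_i$. Cover the box by cubes of diameter $2^{-q-1}$. We have $2^j\alpha_i\ge1$ for $i\le k+1$ and $2^j\alpha_i<2$ for $i\ge k+1$. So the number of cubes needed is at most
$$\prod_{i=1}^d\big\lceil8\sqrt d\,2^j\alpha_i\big\rceil\le C\prod_{i=1}^k(2^j\alpha_i)\le C\,2^{js}\phi^s(A_n(x)).$$
Summing over the pieces gives
$$N(\Pi F,2^{-q})\le C\,2^{js}\sup_F\phi^s(A_n)\cdot N(\Pi\sigma^nF,2^{j-q}).$$
Multiply by $2^{-qs}$. ∎

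*Proof of Theorem 1.* We may assume $\dim_SX<d$. Take any $s\in(\dim_SX,d)$. Then $Z_n(s)$ decays exponentially, so we can fix $n$ with
$$C\,Ln\,Z_n(s)\le1.$$
Split $X$ according to the $n$-cylinder and the value of $j_n$. Apply (3) to each nonempty part and use $\sigma^nX\subset X$. For all $q\ge q_n$ this gives
$$\boxed{\,b_q(X)\le C\,Z_n(s)\sum_{j=1}^{Ln}b_{q-j}(X)\le\frac1{Ln}\sum_{j=1}^{Ln}b_{q-j}(X).\,}\tag{4}$$
By induction, $b_q(X)\le\max_{0\le p<q_n}b_p(X)$ for all $q$. Hence $\overline{\dim}_B\Pi(X)\le s$. Let $s\downarrow\dim_SX$. ∎

No distortion estimate is needed, because $n$ stays fixed and each small piece is linearised at one of its own points. The pieces of $F$ need only share the ratio $2^j$ between the two scales.

## 3. Proof of Theorem 2

We first recall a standard fact.

$(*)$ *If $\eta$ is a Borel probability measure and $N(E,2^{-q})=O(2^{qs})$, then $\overline d(\eta,z)\le s$ for all $z\in E$ outside an $\eta$-null set.*

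To prove it, let $\tau>s$ and cover $E$ by $O(2^{qs})$ closed sets of diameter at most $2^{-q}$. Those of measure less than $2^{-q\tau}$ have total measure $O(2^{-q(\tau-s)})$, which is summable in $q$. By Borel–Cantelli, almost every $z\in E$ satisfies $\eta(B(z,2^{-q}))\ge2^{-q\tau}$ for all large $q$. Now let $\tau\downarrow s$ along a sequence.

Put $\eta=m\circ\Pi^{-1}$. Applying $(*)$ to $K$ gives $\overline{\dim}_P\eta\le d$. So we may assume $\dim_Lm<d$ and fix $s\in(\dim_Lm,d)$. We shall find a set $Y$ of positive measure for which $b_q(Y)$ is bounded.

**Step 1: a weight with negative mean.** Refine $\mathcal C_n$ according to the values of $j_n$ and $\lfloor\log\phi^s(A_n)\rfloor$, and call the resulting Borel partition $\xi$. By (1), each cylinder splits into at most $Ln(dLn+1)$ cells.

For $F\in\xi$, let $j_F$ be the value of $j_n$ on $F$, and put
$$c_F=C\sup_F\phi^s(A_n),\qquad w_F=\log\frac{c_F}{m(F)},$$
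with $w_F=+\infty$ if $m(F)=0$. Let $w$ be the function equal to $w_F$ on $F$. Write $H_m$ for the entropy of a partition. Since $c_F\le eC\phi^s(A_n(x))$ for every $x\in F$,
$$
\begin{aligned}
\int w\,dm&=H_m(\xi)+\sum_{F\in\xi}m(F)\log c_F\\
&\le H_m(\mathcal C_n)+\int\log\phi^s(A_n)\,dm+\log\big(eC\,Ln(dLn+1)\big).
\end{aligned}
$$
By the definition of entropy, $\lim_nH_m(\mathcal C_n)/n\le h_m(\sigma)$. So the right side is at most $nP_m(s)+o(n)$. As $P_m(s)<0$, we can fix $n$ with $\int w\,dm<0$.

**Step 2: the recursion.** For $u\in\mathbb R$, define the Borel set
$$Y_u=\Big\{x\in\Sigma:\ \sum_{i=0}^{p-1}w(\sigma^{ni}x)\le u\ \text{ for all }p\ge0\Big\}.$$
The case $p=0$ shows that $Y_u=\emptyset$ for $u<0$. Therefore
$$\beta_q:=\sup_{u\in\mathbb R}e^{-u}b_q(Y_u)\le b_q(\Sigma)<\infty .$$
The case $p=1$ shows that $Y_u$ misses every cell of measure zero. For every other cell $F$, the definition gives
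$$\sigma^n(Y_u\cap F)\subset Y_{u-w_F}.$$
Apply (3) to the nonempty sets $Y_u\cap F$, and use $c_Fe^{-w_F}=m(F)$. For $q\ge q_n$ we get
$$e^{-u}b_q(Y_u)\le\sum_{m(F)>0}c_F\,e^{-u}\,b_{q-j_F}(Y_{u-w_F})\le\sum_{m(F)>0}m(F)\,\beta_{q-j_F}.$$
Taking the supremum over $u$, we see that $\beta_q$ is at most an average of preceding terms. As before, $(\beta_q)$ is bounded. Hence $b_q(Y_u)$ is bounded in $q$ for every $u$.

**Step 3: conclusion.** By Birkhoff's theorem for $\sigma^n$, which need not be ergodic, the averages $\frac1p\sum_{i<p}w\circ\sigma^{ni}$ converge almost everywhere to a function with integral $\int w\,dm<0$. So the sums are bounded above on a set of positive measure. Thus $Y=Y_u$ has positive measure for some integer $u$.

For $t\ge1$, split $\sigma^{-t}Y$ according to the $t$-cylinder and the value of $j_t$. The Lemma, with $t$ in place of $n$, shows that $b_q(\sigma^{-t}Y)$ is also bounded in $q$. By ergodicity, $\bigcup_{t\ge0}\sigma^{-t}Y$ has full measure.

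Applying $(*)$ to each set $\Pi(\sigma^{-t}Y)$ gives $\overline d(\eta,\Pi x)\le s$ for $m$-almost every $x$. Hence $\overline{\dim}_P\eta\le s$. Let $s\downarrow\dim_Lm$. ∎

## 4. Repellers

Let $M$ be a smooth $d$-dimensional Riemannian manifold and $\psi:M\to M$ a $C^1$ map. Let $\Lambda$ be a nonempty compact set with $\psi(\Lambda)\subset\Lambda$. Assume that for some $\lambda>1$,
$$|D_x\psi\,v|\ge\lambda|v|\qquad(x\in\Lambda,\ v\in T_xM).$$
Every repeller in the sense of [FS] is such a set. We do not need the further assumptions made there, that $\psi(\Lambda)=\Lambda$ and that $\Lambda$ is locally maximal.

In this section, put
$$A_n(x)=(D_x\psi^n)^{-1},\qquad \operatorname{dist}_n(x,y)=\max_{0\le i<n}\operatorname{dist}(\psi^ix,\psi^iy).$$
A set is *$(n,\delta)$-separated* if its distinct points satisfy $\operatorname{dist}_n(x,y)>\delta$. Let $Z_n(s,\delta)$ be the supremum of $\sum_{x\in S}\phi^s(A_n(x))$ over all $(n,\delta)$-separated sets $S\subset\Lambda$. The singularity dimension $\dim_{S^*}\Lambda$ is the zero of the pressure
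$$P(s)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log Z_n(s,\delta).$$
By monotonicity, the limit in $\delta$ is a supremum.

For an ergodic $\psi$-invariant probability measure $\mu$ on $\Lambda$, the Lyapunov dimension $\dim_{L^*}\mu$ is the zero of
$$P_\mu(s)=h_\mu(\psi)+\lim_{n\to\infty}\frac1n\int\log\phi^s(A_n)\,d\mu.$$

**Theorem 3.** *Under these assumptions:*

*(a) $\overline{\dim}_B\Lambda\le\dim_{S^*}\Lambda$;*

*(b) $\overline{\dim}_P\mu\le\dim_{L^*}\mu$ for every such $\mu$.*

*Proof.* In Sections 2 and 3, replace $\Sigma$ and $X$ by $\Lambda$, $\sigma$ by $\psi|_\Lambda$, $\Pi$ by the identity, and $m$ by $\mu$. Inequality (1) holds whenever $2^L\ge\max_\Lambda\|D\psi\|$. It remains to prove the Lemma in this setting and to supply partitions in place of $\mathcal C_n$.

**The Lemma.** By compactness, there is $\rho>0$ such that, for each $x\in\Lambda$, the map $\exp_x$ sends $B(0,\rho)\subset T_xM$ onto $B(x,\rho)$, is 2-Lipschitz there, and satisfies $\operatorname{dist}(x,\exp_xv)=|v|$ there.

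For fixed $n$, the derivative of $v\mapsto\exp_{\psi^nx}^{-1}\psi^n(\exp_xv)$ is jointly continuous in $(x,v)$ for small $v$, and equals $D_x\psi^n$ at $v=0$. Hence, uniformly in $x\in\Lambda$,
$$\operatorname{dist}\big(\psi^nx,\psi^n(\exp_xv)\big)=|D_x\psi^n\,v|+o(|v|)\qquad(v\to0).\tag{5}$$
Taking $n=1$ and using $\lambda>1$, we find $\varepsilon>0$ such that
$$\operatorname{dist}(x,y)\le\operatorname{dist}(\psi x,\psi y)\quad\text{for all }x,y\in\Lambda\text{ with }\operatorname{dist}(x,y)\le\varepsilon.\tag{6}$$
Call a subset of $\Lambda$ *$n$-small* if its $\operatorname{dist}_n$-diameter is at most $\varepsilon$.

Choose $r_n\in(0,\rho/2]$ so that the error in (5) is at most $|v|$ in absolute value when $|v|\le r_n$. Suppose $x,y$ lie in an $n$-small set and $\operatorname{dist}(\psi^nx,\psi^ny)\le r\le r_n$. Applying (6) $n$ times gives $\operatorname{dist}(x,y)\le r$, so $y=\exp_xv$ with $|v|\le r$. By (5), $|D_x\psi^n\,v|\le2r$. Thus
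$$y\in\exp_x\big(A_n(x)B(0,2r)\big).\tag{2$'$}$$

In the proof of the Lemma, use (2′) in place of (2), and take the cubes in $T_xM$. The ellipsoid lies in $B(0,\rho)$, so $\exp_x$ maps its intersection with each cube to a set of diameter at most $2^{-q}$. The count is unchanged. Hence (3) holds for every nonempty $n$-small set $F$ on which $j_n\equiv j$.

**Partitions for (a).** Start with $R_1=\Lambda$. As long as $R_i\ne\emptyset$, choose $x_i\in R_i$ with
$$\phi^s(A_n(x_i))\ge\tfrac12\sup_{R_i}\phi^s(A_n),$$
and put
$$I_i=\{y\in R_i:\operatorname{dist}_n(x_i,y)\le\varepsilon/2\},\qquad R_{i+1}=R_i\setminus I_i.$$
The points $x_i$ are $(n,\varepsilon/2)$-separated, so the process stops by compactness. The sets $I_i$ are $n$-small, they partition $\Lambda$, and
$$\sum_i\sup_{I_i}\phi^s(A_n)\le2Z_n(s,\varepsilon/2).$$
For $\dim_{S^*}\Lambda<s<d$, the right side decays exponentially. Fix $n$ with $2C\,Ln\,Z_n(s,\varepsilon/2)\le1$. Splitting each $I_i$ by the value of $j_n$ gives (4), with $2Z_n(s,\varepsilon/2)$ in place of $Z_n(s)$. Thus $\overline{\dim}_B\Lambda\le s$. Since always $\overline{\dim}_B\Lambda\le d$, this proves (a).

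**Partitions for (b).** Take a finite Borel partition $\mathcal C$ of $\Lambda$ into sets of diameter at most $\varepsilon$, and put $\mathcal C_n=\bigvee_{i<n}(\psi|_\Lambda)^{-i}\mathcal C$. Its cells are $n$-small, so the Lemma applies to their subsets. Also $\lim_nH_\mu(\mathcal C_n)/n\le h_\mu(\psi)$, by the definition of entropy. These are the only two properties of the finite Borel partitions $\mathcal C_n$ used in Section 3, so that argument proves (b). ∎

## References

[CFH] Y.-L. Cao, D.-J. Feng and W. Huang, *The thermodynamic formalism for sub-additive potentials*, Discrete Contin. Dyn. Syst. 20 (2008), 639–657.

[CI] V. V. Chepyzhov and A. A. Ilyin, *On the fractal dimension of invariant sets; applications to Navier–Stokes equations*, Discrete Contin. Dyn. Syst. 10 (2004), 117–135.

[DO] A. Douady and J. Oesterlé, *Dimension de Hausdorff des attracteurs*, C. R. Acad. Sci. Paris Sér. A 290 (1980), 1135–1138.

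[F1] K. J. Falconer, *The Hausdorff dimension of self-affine fractals*, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339–350.

[F2] K. J. Falconer, *Bounded distortion and dimension for non-conformal repellers*, Math. Proc. Cambridge Philos. Soc. 115 (1994), 315–334.

[FS] D.-J. Feng and K. Simon, *Dimension estimates for $C^1$ iterated function systems and repellers. Part I*, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2007.15320.

[G] K. Gelfert, *Maximum local Lyapunov dimension bounds the box dimension. Direct proof for invariant sets on Riemannian manifolds*, Z. Anal. Anwend. 22 (2003), 553–568.

[H] B. R. Hunt, *Maximum local Lyapunov dimension bounds the box dimension of chaotic attractors*, Nonlinearity 9 (1996), 845–852.

[JP] T. Jordan and M. Pollicott, *The Hausdorff dimension of measures for iterated function systems which contract on average*, Discrete Contin. Dyn. Syst. 22 (2008), 235–246.

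[Q] C. Qu, *An upper bound for the box dimension of the hyperbolic dynamics via unstable pressure*, arXiv:2306.13898 (2023).

[W] Y.-F. Wu, *Upper box dimension of inhomogeneous attractors of $C^1$ iterated function systems*, arXiv:2610.07950 (2026).

[Z] Y. Zhang, *Dynamical upper bounds for Hausdorff dimension of invariant sets*, Ergodic Theory Dynam. Systems 17 (1997), 739–756.
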